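\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Sim}{Sim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{Optimal Tverberg-Type Partitions for Arbitrary Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T(r,d)=(r-1)(d+1)+1$ be the Tverberg number. Leiner and Simon asked how many generic points in $\R^d$ guarantee a partition into $r$ subsets whose convex hulls contain, one each, the $r$ vertices of a similar copy of a given polytope. For regular polygons in the plane they found the answer $T(r,2)-2$. We prove that the answer is exactly $T(r,d)-d$ for every $d$-dimensional polytope and every $d\geq 2$. The upper bound comes from a colorful Carath\'eodory theorem in which $d$ color classes are replaced by a linear image of $SO(d)$. For polytopes of lower dimension we show that the answer can depend on the shape. We prove that it is $(r-3)(d+1)+5$ for regular $r$-gons in every dimension, as Leiner and Simon conjectured, and we disprove their conjecture for regular simplices with four or more vertices. We also give optimal results for a range of multiprisms and for colored partitions.
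\end{abstract}
\maketitle

\section{Introduction and Statement of Main Results}

By Tverberg's theorem \cite{Tv}, any $T(r,d):=(r-1)(d+1)+1$ points in $\R^d$ have a \emph{Tverberg $r$-partition}, that is, a partition into $r$ subsets whose convex hulls share a point. A generic set with fewer points has none. Leiner and Simon \cite{LS} proposed that for such sets the common point be replaced by a polytope of prescribed shape.

Let $P$ be an $n$-dimensional convex polytope with $r$ vertices, $2\leq n\leq d$. A \emph{$P$--partition} of a finite set in $\R^d$ is a partition $A_1,\ldots,A_r$ for which some points $x_1\in\Conv(A_1),\ldots,x_r\in\Conv(A_r)$ form the vertex set of a polytope similar to $P$.

\begin{question}[\cite{LS}]\label{q1}
What is the least number $N=N_{(P;d)}$ for which almost every set of $N$ points in $\R^d$ has a $P$--partition?
\end{question}

We write $N_P$ when $n=d$. The main theorem of \cite{LS} is that $N_{P_r}=T(r,2)-2=3r-4$ for the regular $r$-gon $P_r$. Simon and Timofeyev \cite{ST} later showed that $T(r,d)-d$ generic points can be partitioned by some orbit polytope of any given faithful, full-dimensional orthogonal representation of a group of order $r$. This prescribes symmetries, and it fixes the similarity type only in special cases. Those cases include three regular $4$-polytopes, for which it gives upper bounds on $N_P$. Our main result answers Question \ref{q1} for all full-dimensional polytopes, with no symmetry assumption.

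\begin{theorem}\label{thm:main}
Let $d\geq 2$ and let $P\subset\R^d$ be any $d$-dimensional polytope with $r$ vertices. Then
\begin{equation}
N_P=T(r,d)-d=(r-2)(d+1)+2.
\end{equation}
More precisely:\\
(a) Every set of $T(r,d)-d$ points in $\R^d$ without a Tverberg $r$-partition has a $P$--partition. The similarity can be taken to preserve orientation.\\
(b) If $N<T(r,d)-d$, then a non-empty open set of $N$-tuples of points have no $P$--partition.
\end{theorem}

For example, $N_P=3r-4$ for every convex $r$-gon, and the five Platonic solids need exactly $10$, $18$, $26$, $42$, and $74$ points. Counting degrees of freedom suggests the value $T(r,d)-1-\binom d2$, which Theorem \ref{thm:main} shows to be too small by $\binom{d-1}{2}$. In particular, the bounds $32$, $112$, and $592$ of \cite{ST} for the $4$-dimensional cross-polytope, the $24$-cell, and the $600$-cell are exact, although they were expected there to exceed the true values by $3$.

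For regular polygons in higher dimensions, Leiner and Simon proved $N_{(P_r;d)}\leq T(r,d)-d$ for even $d$. They conjectured the following value \cite[Section 4]{LS}, which they verified for $r=3$ by an argument of Frick.

\begin{theorem}\label{thm:polygon}
$N_{(P_r;d)}=(r-3)(d+1)+5$ for all $r\geq 3$ and $d\geq 2$.
\end{theorem}

For general polytopes of lower dimension we have the following bounds.

\begin{theorem}\label{thm:bounds}
Let $P$ be an $n$-dimensional polytope with $r$ vertices, $2\leq n\leq d$. Then
\begin{equation}\label{eq:bounds}
T(r,d)-n(d-n+1)\leq N_{(P;d)}\leq T(r,d)-d.
\end{equation}
Moreover, some polytope affinely equivalent to $P$ attains the upper bound.
\end{theorem}

Regular polygons attain the lower bound by Theorem \ref{thm:polygon}. Thus for $n=2<d$ both ends of (\ref{eq:bounds}) occur in a single affine class, and no formula in $r$, $n$, and $d$ alone can answer Question \ref{q1} in general. The lower bound also disproves \cite[Conjecture 1]{LS} on regular simplices for all $r\geq4$ (Corollary \ref{cor:simplex}).

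The higher-dimensional polytopes treated in \cite{LS} are the \emph{multiprisms}: the orthogonal products $P_{r_1}\times\cdots\times P_{r_k}$ and $P_{r_1}\times\cdots\times P_{r_k}\times P_2$, where $r_i\geq 3$ and $P_2$ is a segment. The argument there does not control the relative sizes of the factors. Theorem \ref{thm:main} shows that these sizes can be prescribed with no additional points. If they are left free, then fewer points suffice under an arithmetic condition.

\begin{theorem}\label{thm:prism}
Fix one of the two types of multiprism above, with $r$ vertices and of dimension $n\in\{2k,2k+1\}$, and let $d\geq n$. Suppose that $\gcd(r_1,\ldots,r_k)$ does not divide $2^k$. Then the least $N$ for which almost every set of $N$ points in $\R^d$ has a $P$--partition for some multiprism $P$ of this type is
\begin{equation}
N=T(r,d)-nd+2k(n-k).
\end{equation}
\end{theorem}

For $d=n$ these are the values predicted in \cite[Section 1]{LS}. The hypothesis always holds when $k=1$. So Theorem \ref{thm:prism} contains Theorem \ref{thm:polygon}, and it gives the value $8r_1-8$ expected in \cite{ST} for right regular prisms in $\R^3$.

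The paper is organized as follows. Section 2 restates the problem using Sarkaria's tensor construction and gives the genericity lemma that we need. Section 3 proves our main tool, a colorful Carath\'eodory theorem for rotations (Theorem \ref{thm:rot}). Its proof is elementary except in dimensions $3$ and $5$, where we use cohomology modulo $3$. In Section 4 we deduce the upper bounds of Theorems \ref{thm:main} and \ref{thm:bounds}, and obtain the lower bounds from nearly flat point sets. Theorems \ref{thm:polygon} and \ref{thm:prism} are proved in Section 5, and Section 6 gives a colored version of Theorem \ref{thm:main}. We finish in Section 7 with regular simplices and the cases that remain open.

\section{A Linear Algebraic Approach}

We regard a set of $N$ points as a tuple $X=(a_1,\ldots,a_N)\in(\R^d)^N$, and ``almost every'' refers to Lebesgue measure. Let
\[
E=\Big\{y=(y_1,\ldots,y_r)\in(\R^d)^r \;\Big|\; \sum_i y_i=0\Big\}.
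\]
We say that $X$ \emph{inscribes} $y\in E$ if there are a partition $J_1,\ldots,J_r$ of $[N]=\{1,\ldots,N\}$ and a vector $b\in\R^d$ such that
\[
b+y_i\in\Conv\{a_j\mid j\in J_i\}\quad\text{for all } 1\leq i\leq r.
\]
Thus $X$ inscribes $0$ exactly when it has a Tverberg $r$-partition. This relation is closed in the pair $(X,y)$, and it implies $\|y_i\|\leq\diam X$. It follows that for any closed $V\subseteq E$, the set
\[
\mathcal I_N(V)=\{X\in(\R^d)^N\mid X \text{ inscribes some } y\in V\}
\]
is closed.

We place an $n$-dimensional polytope $P$ in $\R^n$ so that its vertices $p_1,\ldots,p_r$ sum to zero. For a $d\times n$ matrix $A$ we write $Ap=(Ap_1,\ldots,Ap_r)\in E$. The linear map $A\mapsto Ap$ is injective, and
\[
\Sim(P)=\{sQp\mid s\geq0,\ Q\in\R^{d\times n},\ Q^TQ=I\}
\]
is closed. A tuple $X$ has a $P$--partition if and only if it inscribes a non-zero element of $\Sim(P)$.

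\subsection{The tensor construction}
We use Sarkaria's construction \cite{Sa} in the form given by B\'ar\'any and Onn \cite{BO}. Let
\[
W=\Big\{(w_1,\ldots,w_r)\in(\R^{d+1})^r\;\Big|\;\sum_i w_i=0\Big\},\qquad \dim W=T(r,d)-1.
\]
We identify $E$ with the subspace of $W$ in which every $w_i$ has last coordinate zero. Given $X$, define
\begin{equation}\label{eq:u}
u_{j,i}=(a_j,1)\otimes\big(\mathbf e_i-\tfrac1r\mathbf 1\big)\in W,\qquad j\in[N],\ i\in[r],
\end{equation}
where $\mathbf 1=\mathbf e_1+\cdots+\mathbf e_r$. Then $\sum_i u_{j,i}=0$ for each $j$.

\begin{lemma}\label{lem:tensor}
If a convex combination $y=\sum_{j=1}^N t_ju_{j,i_j}$ lies in $E$, then $X$ inscribes $ry$.
\end{lemma}

\begin{proof}
Let $J_i=\{j\mid i_j=i\}$ and $b=\sum_j t_ja_j$. The $i$-th component of the equation for $y$ is
\[
(y_i,0)=\sum_{j\in J_i}t_j(a_j,1)-\tfrac1r(b,1).
\]
Hence $\sum_{j\in J_i}rt_j=1$ and $\sum_{j\in J_i}rt_ja_j=b+ry_i$.
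\end{proof}

\subsection{Genericity}
The following is the usual dimension count.

\begin{lemma}\label{lem:generic}
Let $V\subseteq E$ be a closed semialgebraic set of dimension at most $m$. If $N<T(r,d)-m$, then $\mathcal I_N(V)$ is a closed set of measure zero.
\end{lemma}

\begin{proof}
Suppose that $b+y_i=\sum_{j\in J_i}\lambda_ja_j$ are convex combinations, with $y\in V$. Each $J_i$ contains an index $j_i$ with $\lambda_{j_i}>0$. There are finitely many choices for the partition and for these indices, so we may fix them. Solving for the points $a_{j_i}$ expresses $X$ as a rational function of $y$, of $b$, and of the $N-r$ remaining pairs $(a_j,\lambda_j)$. These $X$ therefore form a semialgebraic set of dimension at most
\[
m+d+(d+1)(N-r)=dN+\big(N+m-T(r,d)\big)<dN.\qedhere
\]
\end{proof}

\section{A Colorful Carath\'eodory Theorem for Rotations}

B\'ar\'any's colorful Carath\'eodory theorem \cite{Ba} concerns $D+1$ sets in $\R^D$, each with the origin in its convex hull. It says that the origin lies in the convex hull of some choice of one point from each set. We show that a single linear image of $SO(d)$ can take the place of $d$ of the sets.

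\begin{theorem}\label{thm:rot}
Let $d\geq2$, $N\geq 0$, and $D=N+d-1$. Let $L:\R^{d\times d}\to\R^D$ be linear, and let $C_1,\ldots,C_N\subset\R^D$ be finite sets with $0\in\Conv(C_j)$ for all $j$. Then there are $Q\in SO(d)$ and $u_1\in C_1,\ldots,u_N\in C_N$ such that
\[
0\in\Conv\{L(Q),u_1,\ldots,u_N\}.
\]
\end{theorem}

For $N=0$, the theorem says that every linear subspace of $\R^{d\times d}$ of codimension less than $d$ contains a rotation. The matrices with zero first column show that this is sharp. The case $N=0$, $d=3$ also follows from the convexity of planar linear images of $SO(3)$, for which see \cite{RSW}.

We will use two simple facts. First, the average of $Q$ over $SO(d)$ is the zero matrix, since its columns are fixed by all rotations. So every linear function is non-positive somewhere on $SO(d)$. Second, let $H$ be symmetric with eigenvalues $b_1,\ldots,b_d$, and let $S$ be skew-symmetric with entries $S_{ij}$ in an orthonormal eigenbasis of $H$. Then
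\begin{equation}\label{eq:hess}
\tr(HS^2)=-\sum_{i<j}(b_i+b_j)S_{ij}^2.
\end{equation}
To count the negative squares in (\ref{eq:hess}) we need the known case of pairs in the Manickam--Mikl\'os--Singhi problem (see \cite{Po} for background). We include the short proof.

\begin{lemma}\label{lem:pairs}
Let $d\geq2$ and $b_1+\cdots+b_d>0$. The number of pairs $i<j$ with $b_i+b_j>0$ is at least $d-1$ if $d\neq3,5$, and at least $3$ if $d=5$.
\end{lemma}

\begin{proof}
Assume $b_1\geq\cdots\geq b_d$. Since $\sum_\ell(b_\ell+b_{d+1-\ell})>0$, we have $b_\ell+b_{d+1-\ell}>0$ for some $\ell\leq\lceil d/2\rceil$. Then $b_i+b_j>0$ whenever $i\leq\ell$ and $i<j\leq d+1-\ell$. This gives $\varphi(\ell)=\ell(2d+1-3\ell)/2$ pairs. The function $\varphi$ is concave and $\varphi(1)=d-1$, so it remains to check $\ell=\lceil d/2\rceil$. For even $d$ the value is $d(d+2)/8\geq d-1$. For odd $d$ it is $(d^2-1)/8$, which equals $3$ for $d=5$ and is at least $d-1$ for $d\geq7$.
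\end{proof}

\subsection{Dimensions other than 3 and 5}
We begin with B\'ar\'any's nearest point argument and then take a second variation along the rotation group.

\begin{proof}[Proof of Theorem \ref{thm:rot} for $d\neq3,5$]
Consider all convex combinations $t_0L(Q)+\sum_{j=1}^Nt_ju_j$ with $Q\in SO(d)$ and $u_j\in C_j$. By compactness one of them, say $v$, has least norm. Suppose that $v\neq0$. After replacing $L$ by $A\mapsto L(QA)$ we may assume that $Q=I$. Put $u_0=L(I)$.

In every expression of $v$ as a convex combination of $u_0,\ldots,u_N$, all coefficients are positive. Indeed, suppose that $u_j$ has coefficient zero. We can replace it by a point $u$ of $C_j$, or of $L(SO(d))$ if $j=0$, with $\langle v,u\rangle\leq0$. The segment from $v$ to $u$ then consists of admissible combinations, and it contains a point of smaller norm than $v$.

By Carath\'eodory's theorem, $u_0,\ldots,u_N$ are therefore affinely independent, and $v$ lies in the relative interior of their convex hull. Hence
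\[
U=\Big\{\sum_{j=0}^N\alpha_ju_j\;\Big|\;\sum_{j=0}^N\alpha_j=0\Big\}
\]
is an $N$-dimensional subspace of $v^\perp$. In particular $\dim(v^\perp/U)=d-2$ and $\langle v,u_0\rangle=\|v\|^2$.

Define the matrix $H$ by $\langle v,L(A)\rangle=\tr(HA)$. For each skew-symmetric $S$, the norm of $t_0L(e^{\tau S})+\sum_{j\geq 1} t_ju_j$ is least at $\tau=0$. So $L(S)\in v^\perp$ for all such $S$, which means that $H$ is symmetric. Also $\tr H=\|v\|^2>0$. By (\ref{eq:hess}) and Lemma \ref{lem:pairs}, the form $S\mapsto\tr(HS^2)$ is negative definite on a $(d-1)$-dimensional space of skew-symmetric matrices. The map from this space to $v^\perp/U$ induced by $L$ has a non-zero kernel. Thus there is a skew-symmetric $S$ with
\[
\tr(HS^2)<0,\qquad L(S)=\sum_{j=0}^N\alpha_ju_j,\qquad\sum_{j=0}^N\alpha_j=0.
\]

For small $\tau$, the point
\[
v(\tau)=t_0(1-\tau\alpha_0)L(e^{\tau S})+\sum_{j=1}^N(t_j-\tau t_0\alpha_j)u_j
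\]
is an admissible convex combination. The terms of first order in $\tau$ cancel, so
\[
v(\tau)=v+\tau^2t_0\big(\tfrac12L(S^2)-\alpha_0L(S)\big)+O(\tau^3).
\]
Therefore $\|v(\tau)\|^2=\|v\|^2+\tau^2t_0\tr(HS^2)+O(\tau^3)$. This is less than $\|v\|^2$ for small $\tau\neq0$, a contradiction.
\end{proof}

\subsection{Dimensions 3 and 5}
The sequences $(2,2,-3)$ and $(3,3,3,-4,-4)$ have only $d-2$ pairs with positive sum, so these two dimensions need a different argument.

We use \v Cech cohomology. It agrees with singular cohomology on the compact semialgebraic sets below, since they are triangulable. We need the Vietoris--Begle theorem \cite[Theorem 6.9.15]{Sp}, which holds for any coefficient group.

\begin{theorem}\label{thm:VB}
Let $\pi:Y\to Y_0$ be a continuous surjection of compact Hausdorff spaces. Suppose that every fiber has $\tilde H^q=0$ for all $q<\ell$. Then $\pi^*:H^q(Y_0)\to H^q(Y)$ is bijective for $q<\ell$ and injective for $q=\ell$.
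\end{theorem}

If $M$ is a non-empty compact polyhedron and $C$ is a non-empty finite set, then the join $M*C$ is a union of $|C|$ cones on $M$. Collapsing one cone shows that it is homotopy equivalent to a wedge of $|C|-1$ suspensions of $M$. By iteration,
\begin{equation}\label{eq:join}
\tilde H^q(M*C_1*\cdots*C_N)\cong\tilde H^{q-N}(M)^{\oplus\nu},\qquad\nu=\prod_j(|C_j|-1).
\end{equation}
With coefficients in $\F_3$, this isomorphism commutes with the Steenrod power $\mathcal P^1:H^q\to H^{q+4}$, because $\mathcal P^1$ is natural and commutes with suspension.

The next lemma rests on the classical Morse theory of linear functions on $SO(d)$ (cf.\ \cite{Fr}).

\begin{lemma}\label{lem:half}
Let $d\in\{3,5\}$ and let $f:\R^{d\times d}\to\R$ be linear. Then $M=\{Q\in SO(d)\mid f(Q)\leq0\}$ is non-empty, and $\tilde H^q(M;\F_3)=0$ for $q\leq d-3$.
\end{lemma}

\begin{proof}
We have already seen that $M\neq\emptyset$. Write $f(Q)=\tr(BQ)$, and call $f$ \emph{general} if $B$ has singular values $\sigma_1>\cdots>\sigma_d>0$. We first prove the vanishing for $M^c=\{Q\in SO(d)\mid f(Q)\leq c\}$, where $f$ is general and $c>0$ is a regular value.

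A rotation $Q$ is a critical point if and only if $H=BQ$ is symmetric. The critical points thus correspond to the symmetric square roots $H$ of $BB^T$ with $\det H=\det B$. Such a root has eigenvalues $b_i=\pm\sigma_i$, where the first $d-1$ signs are arbitrary and determine the last. The Hessian is the form (\ref{eq:hess}). For $i<j$ the sum $b_i+b_j$ has the sign of $b_i$, so the critical point is non-degenerate, of index $\sum_{i:\,b_i>0}(d-i)$. In particular, there is exactly one critical point of each of the indices $0$, $1$, and $2$.

Since there is only one local minimum, $M^c$ is connected. This settles $d=3$. Let $d=5$. A critical point outside $M^c$ has $\sum_i b_i>c>0$, so its index is at least $3$ by Lemma \ref{lem:pairs}. Hence $H_1(M^c;\F_3)=H_1(SO(5);\F_3)=0$, and $M^c$ is homotopy equivalent to a CW complex with exactly one cell in each of the dimensions $0$, $1$, and $2$. The cellular boundary $\partial_2:\F_3\to\F_3$ is onto because $H_1=0$. It is therefore injective, and $H_2(M^c;\F_3)=0$ as well.

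Now let $f$ be arbitrary. Choose general functions $f_\ell$ with $|f_\ell-f|<4^{-\ell}$ on $SO(d)$, and regular values $c_\ell\in(2\cdot4^{-\ell},3\cdot4^{-\ell})$ of $f_\ell$. Inside $SO(d)$ we have
\[
\{f\leq4^{-\ell}\}\subseteq\{f_\ell\leq c_\ell\}\subseteq\{f\leq4^{1-\ell}\}.
\]
So the compact sets $\{f_\ell\leq c_\ell\}$ decrease to $M$. The lemma follows from the continuity of \v Cech cohomology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rot} for $d=3,5$]
All cohomology has coefficients in $\F_3$. Let $\widehat K=SO(d)*C_1*\cdots*C_N$ be the abstract join. Define $\Phi:\widehat K\to\R^D$ by sending the formal sum $x=t_0Q+\sum_jt_ju_j$ to $t_0L(Q)+\sum_jt_ju_j$. Suppose that $\Phi$ has no zero, and let $\omega$ generate $H^{D-1}(\R^D\setminus\{0\})$. We show that $\Phi^*\omega$ is both non-zero and zero.

Consider the compact set
\[
Y=\big\{(x,v)\in\widehat K\times S^{D-1}\;\big|\;\langle t_0L(Q),v\rangle\geq0\text{ and }\langle t_ju_j,v\rangle\geq0\text{ for all }j\big\},
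\]
with projections $\pi_1$ and $\pi_2$. The fiber of $\pi_2$ over $v$ is the join of $\{Q\in SO(d)\mid\langle L(Q),v\rangle\geq0\}$ with the $N$ non-empty sets $\{u\in C_j\mid\langle u,v\rangle\geq0\}$. By Lemma \ref{lem:half} and (\ref{eq:join}), its reduced cohomology vanishes in degrees up to $N+d-3=D-2$. By Theorem \ref{thm:VB}, $\pi_2^*$ is injective in degree $D-1$. Since $\langle\Phi(x),v\rangle\geq0$ on $Y$, the straight-line homotopy from $\Phi\circ\pi_1$ to $\pi_2$ avoids the origin. Hence $\pi_1^*\Phi^*\omega\neq0$, and so $\Phi^*\omega\neq0$.

On the other hand, (\ref{eq:join}) gives $H^{D-1}(\widehat K)\cong H^{d-2}(SO(d))^{\oplus\nu}$. For $d=3$ this group is zero, because $SO(3)\cong\R P^3$. For $d=5$ we use a computation of Borel and Serre \cite{BS}:
\[
H^*(SO(5);\F_3)\cong H^*(Sp(2);\F_3)=\Lambda(x_3,x_7),\qquad\mathcal P^1x_3=\pm x_7,
\]
where $\deg x_i=i$. It shows that $\mathcal P^1$ is injective on $H^3(SO(5))$, and therefore on $H^{D-1}(\widehat K)$. But $\mathcal P^1\Phi^*\omega=\Phi^*\mathcal P^1\omega=0$, since $H^{D+3}(\R^D\setminus\{0\})=0$. In both cases $\Phi^*\omega=0$, a contradiction.
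\end{proof}

\section{Proofs for Arbitrary Polytopes}

Throughout this section $P$ is an $n$-dimensional polytope with $r$ vertices and $2\leq n\leq d$. We start with the upper bound, for which we regard $\R^n$ as a subspace of $\R^d$.

\begin{proposition}\label{prop:upper}
Every tuple $X$ of $T(r,d)-d$ points in $\R^d$ inscribes $sQp$ for some $s\geq0$ and $Q\in SO(d)$.
\end{proposition}

\begin{proof}
Let $N=T(r,d)-d$, so that $\dim W=N+d-1$. Apply Theorem \ref{thm:rot} in $W$ to the sets $C_j=\{u_{j,1},\ldots,u_{j,r}\}$ of (\ref{eq:u}) and to the map $L(A)=-Ap$. We obtain convex coefficients $t_0,\ldots,t_N$, indices $i_j$, and $Q\in SO(d)$ with
\[
\sum_{j=1}^Nt_ju_{j,i_j}=t_0Qp.
\]
Since $Qp\neq0$, we have $t_0<1$. Dividing by $1-t_0$ and applying Lemma \ref{lem:tensor} gives the claim with $s=rt_0/(1-t_0)$.
\end{proof}

For the lower bound we compress a generic set towards an $(n-1)$-dimensional subspace. A similar copy of $P$ that fits inside the compressed set must be small. In the limit, the condition of being similar to $P$ is then replaced by a linear one.

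\begin{proposition}\label{prop:lower}
If $N<T(r,d)-n(d-n+1)$, then the complement of $\mathcal I_N(\Sim(P))$ is open and non-empty.
\end{proposition}

\begin{proof}
We only need to show that it is non-empty. Let $V$ consist of all $Ap$ for which the first $n-1$ rows of $A\in\R^{d\times n}$ are zero. This is a linear space of dimension $n(d-n+1)$, so Lemma \ref{lem:generic} gives some $X\notin\mathcal I_N(V)$. Let $\Lambda_\varepsilon:\R^d\to\R^d$ fix the first $n-1$ coordinates and multiply the others by $\varepsilon$. We claim that $\Lambda_\varepsilon X\notin\mathcal I_N(\Sim(P))$ for all small $\varepsilon>0$.

If not, then along a sequence $\varepsilon\to0$ the tuple $\Lambda_\varepsilon X$ inscribes some $s_\varepsilon Q_\varepsilon p\in\Sim(P)$. So $X$ inscribes $A_\varepsilon p$, where
\[
A_\varepsilon=s_\varepsilon\Lambda_\varepsilon^{-1}Q_\varepsilon.
\]
The tuples inscribed by $X$ form a bounded set, so the matrices $A_\varepsilon$ are bounded. Choose a unit vector $w_\varepsilon\in\R^n$ orthogonal to the first $n-1$ rows of $Q_\varepsilon$. Then $Q_\varepsilon w_\varepsilon$ is a unit vector whose first $n-1$ coordinates vanish, and hence $\|A_\varepsilon w_\varepsilon\|=s_\varepsilon/\varepsilon$. It follows that $s_\varepsilon\to0$.

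The first $n-1$ rows of $A_\varepsilon$ are those of $s_\varepsilon Q_\varepsilon$, so they tend to zero. Along a subsequence, $A_\varepsilon p$ therefore converges to an element of $V$. This limit is inscribed by $X$, contrary to the choice of $X$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:bounds}]
If $X$ has no Tverberg $r$-partition, then $s>0$ in Proposition \ref{prop:upper}. By Lemma \ref{lem:generic} with $V=\{0\}$, this is the case for an open set of full measure of tuples of $T(r,d)-d$ points. This proves Theorem \ref{thm:main}(a) and the upper bound in (\ref{eq:bounds}). Proposition \ref{prop:lower} gives the lower bound. For $n=d$ it gives Theorem \ref{thm:main}(b), and the two bounds agree.

It remains to find an affine image of $P$ that attains the upper bound. Let $P^\varepsilon$ be obtained from $P$ by multiplying all coordinates except the first by $\varepsilon>0$, and let $p_i^\varepsilon$ be its vertices. The first coordinates $\xi_i$ of the $p_i$ are not all zero, so
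\[
V=\{(\xi_1w,\ldots,\xi_rw)\mid w\in\R^d\}\subset E
\]
has dimension $d$. For each $N<T(r,d)-d$, choose $X\notin\mathcal I_N(V)$ by Lemma \ref{lem:generic}. Suppose that $X$ inscribes $s_\varepsilon Q_\varepsilon p^\varepsilon\in\Sim(P^\varepsilon)$ along a sequence $\varepsilon\to0$. Since $s_\varepsilon|\xi_i|\leq\diam X$ for all $i$, the $s_\varepsilon$ are bounded. A subsequence of the $s_\varepsilon Q_\varepsilon p^\varepsilon$ then converges to an element of $V$, a contradiction. Thus for small $\varepsilon$, the open complement of $\mathcal I_N(\Sim(P^\varepsilon))$ is non-empty for every $N<T(r,d)-d$. Hence $N_{(P^\varepsilon;d)}=T(r,d)-d$.
\end{proof}

\section{Proofs for Regular Polygons and Multiprisms}

A multiprism is described by linear conditions, which fix its affine type, together with quadratic conditions. We first show that the solutions of the linear conditions form a space with no reduced cohomology in low degrees. An Euler class argument is then needed only for the quadratic conditions. This is why no prime power assumption appears.

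Homological connectivity versions of the colorful Carath\'eodory and Tverberg theorems are due to Wdowinski \cite[Section 7.3]{Wd}; see also \cite{ABPPPS} for the complex of colorful simplices that avoid the origin. The next lemma is a statement of this kind, and we give a direct proof of the form that we need.

\begin{lemma}\label{lem:conn}
Let $K=C_1*\cdots*C_N$ be a join of finite sets, and let $\Psi:K\to\R^m$ be affine on each simplex, where $N\geq m+2$. Suppose that $0\in\Conv\Psi(C_j)$ for all $j$. Then $Z=\Psi^{-1}(0)$ is non-empty, and $\tilde H^q(Z;\Z)=0$ for $q\leq N-m-2$.
\end{lemma}

\begin{proof}
A join of $N$ non-empty finite sets has no reduced cohomology in degrees up to $N-2$. This settles $m=0$. For $m\geq1$, let $B^m$ be the closed unit ball and put
\[
Y=\{(x,v)\in K\times S^{m-1}\mid\langle\Psi(x),v\rangle\geq0\},\qquad Y'=Y\cup(Z\times B^m).
\]
Each fiber of $Y'\to K$ is a closed hemisphere or a ball. By Theorem \ref{thm:VB}, $\tilde H^q(Y')=0$ for $q\leq N-2$.

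The fiber of $Y\to S^{m-1}$ over $v$ deformation retracts onto the join of the non-empty sets $\{u\in C_j\mid\langle\Psi(u),v\rangle\geq0\}$. Indeed, each point of the fiber has positive total weight on these vertices, so we can shrink the other weights to zero and renormalize. By Theorem \ref{thm:VB} again, $\tilde H^q(Y)\cong\tilde H^q(S^{m-1})$ for $q\leq N-2$.

Let $0\leq q\leq N-m-2$. The K\"unneth formula, excision, and the exact sequence of the pair $(Y',Y)$ now give
\[
H^q(Z)\cong H^{q+m}(Z\times B^m,Z\times S^{m-1})\cong H^{q+m}(Y',Y)\cong\tilde H^{q+m-1}(Y)\cong\tilde H^{q+m-1}(S^{m-1}).
\]
The last group is $\Z$ for $q=0$ and is zero for $q>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prism}]
Let $\delta=n-2k\in\{0,1\}$ and $e=k(n-k)$. We index the $r$ parts by the group $\Gamma=\Z_{r_1}\oplus\cdots\oplus\Z_{r_k}\oplus\Z_2^{\delta}$, and write $\zeta_\ell=\exp(2\pi\sqrt{-1}/\ell)$. For $c_1,\ldots,c_k\in\C^d$ and $h\in\R^d$, define $y\in E$ by
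\begin{equation}\label{eq:fourier}
y_\gamma=\sum_{i=1}^k\operatorname{Re}\big(\zeta_{r_i}^{\gamma_i}c_i\big)+(-1)^{\gamma_{k+1}}h,\qquad\gamma\in\Gamma,
\end{equation}
as in the Fourier approach of \cite{LS}. Here and below, everything involving $h$ is omitted if $\delta=0$. Since $r_i\geq3$, the orthogonality of characters shows that $y$ determines the $c_i$ and $h$. So the tuples (\ref{eq:fourier}) form a subspace $F\subseteq E$ of dimension $nd$.

Let $\cdot$ be the complex bilinear dot product, and let $V\subset F$ be defined by the $e$ complex equations
\begin{equation}\label{eq:quad}
c_i\cdot c_j=0\quad(i\leq j),\qquad c_i\cdot\overline{c_j}=0\quad(i<j),\qquad c_i\cdot h=0.
\end{equation}
They say that the $n$ vectors $\operatorname{Re}c_i$, $\operatorname{Im}c_i$, $h$ are pairwise orthogonal and that $\|\operatorname{Re}c_i\|=\|\operatorname{Im}c_i\|$. Let $V_0\subset V$ be the subset on which $h$ or some $c_i$ vanishes. Up to translation and labeling, the elements of $V\setminus V_0$ are exactly the vertex sets of the multiprisms of the given type.

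An element of $V$ is specified by an orthonormal $n$-frame in $\R^d$ and $k+\delta$ non-negative lengths. On $V_0$ one of the lengths is zero. Hence
\[
\dim V\leq nd-\binom{n+1}{2}+k+\delta=nd-2e,\qquad\dim V_0\leq nd-2e-1.
\]
Put $N=T(r,d)-nd+2e$. By Lemma \ref{lem:generic}, almost every tuple of fewer than $N$ points inscribes no element of $V$, and almost every tuple of $N$ points inscribes no element of $V_0$. So it suffices to prove that every tuple $X$ of $N$ points inscribes an element of $V$.

Let $K=\Gamma^{*N}$, and let $\Phi:K\to W$ be the map, affine on simplices, that sends the vertex $\gamma$ of the $j$-th factor to $u_{j,\gamma}$. Put $Z=\Phi^{-1}(F)$. We apply Lemma \ref{lem:conn} to the composition $K\to W/F$. As $\dim(W/F)=N-2e-1$, the polyhedron $Z$ is non-empty and
\begin{equation}\label{eq:Z}
\tilde H^q(Z;\Z)=0\quad\text{for }q\leq2e-1.
\end{equation}
Evaluating the left sides of (\ref{eq:quad}) at $\Phi(x)$ defines a continuous map $\Theta:Z\to\C^e$. Since $V$ is a cone, by Lemma \ref{lem:tensor} we only need to show that $\Theta$ has a zero.

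Let $g=\gcd(r_1,\ldots,r_k)$, and let $G\cong\Z_g^{\oplus k}$ be the sum of the subgroups of order $g$ of the $\Z_{r_i}$. It acts on $K$ by translation in each factor, and on $W$ by $(\gamma w)_\beta=w_{\beta-\gamma}$. The map $\Phi$ is equivariant and $F$ is invariant. On $F$, an element $\gamma\in G$ fixes $h$ and multiplies $c_i$ by $\chi_i(\gamma)=\zeta_{r_i}^{-\gamma_i}$. So $G$ acts on $Z$, and $\Theta$ is equivariant when $G$ acts on the coordinates of $\C^e$ by the characters $\chi_i\chi_j$ ($i\leq j$), $\chi_i\chi_j^{-1}$ ($i<j$), and, if $\delta=1$, $\chi_i$.

Let $z_i\in H^2(BG;\Z)$ be the first Chern class of $\chi_i$. By the K\"unneth theorem, $H^*(BG;\Z)$ contains the ring $\Z[z_1,\ldots,z_k]/(gz_1,\ldots,gz_k)$. The Euler class of the representation $\C^e$ is
\begin{equation}\label{eq:euler}
2^k(z_1\cdots z_k)^{1+\delta}\prod_{i<j}(z_i^2-z_j^2)\in H^{2e}(BG;\Z).
\end{equation}
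Its lexicographically leading coefficient is $2^k$, which is not divisible by $g$. So this class is non-zero.

By (\ref{eq:Z}), rows $1$ through $2e-1$ vanish in the Serre spectral sequence of the fibration $Z\to EG\times_GZ\to BG$. Hence $H^{2e}(BG;\Z)\to H^{2e}(EG\times_GZ;\Z)$ is injective. The pullback of (\ref{eq:euler}) is therefore non-zero, and it is the Euler class of the vector bundle $EG\times_G(Z\times\C^e)\to EG\times_GZ$. The section of this bundle defined by $\Theta$ must thus vanish somewhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:polygon}]
Take $k=1$ and $n=2$ in Theorem \ref{thm:prism}. All regular $r$-gons are similar, $r\geq 3$ does not divide $2$, and $T(r,d)-2d+2=(r-3)(d+1)+5$.
\end{proof}

\section{A Colored Version}

Consider $N$ color classes $X_j=(a_{j,1},\ldots,a_{j,r})$ of $r$ points each in $\R^d$. Following Sober\'on \cite{So}, we ask that each part take one point of each color and that all parts use the same barycentric coordinates. So we seek permutations $\pi_1,\ldots,\pi_N$ of $[r]$ and convex coefficients $t_1,\ldots,t_N$, and form the points
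\begin{equation}\label{eq:color}
x_i=\sum_{j=1}^Nt_ja_{j,\pi_j(i)},\qquad 1\leq i\leq r.
\end{equation}
Sober\'on showed that these points can be made equal when $N=(r-1)d+1$. By \cite[Theorem 6.5]{LS}, they can generically be made the vertices of a regular $r$-gon when $N=(r-2)d+1$ and $d$ is even. The same number of classes works for every polytope and every $d$.

\begin{theorem}\label{thm:color}
Let $P$ be an $n$-dimensional polytope with $r$ vertices, $2\leq n\leq d$, and let $N=(r-2)d+1$. For almost every choice of $N$ color classes, some points (\ref{eq:color}) are the vertices of a polytope similar to $P$. If $n=d$, then for any smaller $N$ this fails on a non-empty open set.
\end{theorem}

\begin{proof}
Say that the classes inscribe $y\in E$ if some points (\ref{eq:color}) satisfy $x_i=b+y_i$ for some $b\in\R^d$. As before, this relation is closed, it is preserved by linear maps of $\R^d$, and it bounds $y$ in terms of the classes. If $t_j>0$, then $X_j$ is a rational function of $y$, $b$, the coefficients, and the other classes. So for $V$ as in Lemma \ref{lem:generic}, the choices of classes that inscribe an element of $V$ form a set of dimension at most $m+d+(N-1)+(N-1)rd$. This set has measure zero when
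\begin{equation}\label{eq:colorcount}
N<(r-1)d+1-m.
\end{equation}

Let $\bar a_j$ be the centroid of $X_j$, and let $C_j\subset E$ consist of the tuples $(a_{j,\pi(i)}-\bar a_j)_{i\in[r]}$ for all permutations $\pi$. The average of these tuples is zero. For $N=(r-2)d+1$ we have $\dim E=N+d-1$. As in Proposition \ref{prop:upper}, Theorem \ref{thm:rot} with $L(A)=-Ap$ shows that the classes inscribe some $sQp$ with $s\geq0$. By (\ref{eq:colorcount}) with $m=0$, almost always $s>0$. If $n=d$ and $N<(r-2)d+1$, then (\ref{eq:colorcount}) holds with $m=d$, and the proof of Proposition \ref{prop:lower} applies without change.
\end{proof}

\section{Question 1 for Regular Simplices}

Let $\Delta_{r-1}$ be the regular simplex with $r$ vertices. Conjecture 1 of \cite{LS} states that $N_{(\Delta_{r-1};d)}=\binom{r+1}{2}-1$ for all $r\geq3$ and $d\geq r-1$, and the case $r=3$ is proved there. The conjecture fails in every other case.

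\begin{corollary}\label{cor:simplex}
For all $r\geq3$ and $d\geq r-1$,
\[
N_{(\Delta_{r-1};d)}\geq(r-1)^2+1=\binom{r+1}{2}-1+\binom{r-2}{2},
\]
with equality when $d=r-1$.
\end{corollary}

\begin{proof}
For $n=r-1$ the lower bound in (\ref{eq:bounds}) is $n(d+1)+1-n(d-n+1)=n^2+1$. Equality for $d=n$ is Theorem \ref{thm:main}.
\end{proof}

The first case is easy to visualize. Take nine points in a plane of $\R^3$ with no Tverberg $4$-partition, which is possible since $T(4,2)=10$, and perturb them slightly. In any partition into four parts, points chosen from the four convex hulls cannot all be close together. Yet only a very small regular tetrahedron fits inside the perturbed set. So nine generic points do not suffice, while ten do.

We have not determined $N_{(P;d)}$ for all polytopes of dimension $n<d$, and we do not know whether the divisibility hypothesis in Theorem \ref{thm:prism} can be removed. For regular simplices, the following question remains.

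\begin{question}
Is $N_{(\Delta_{r-1};d)}=(r-1)^2+1$ for all $r\geq4$ and $d\geq r$?
\end{question}

By the last statement of Theorem \ref{thm:bounds}, the corresponding assertion for arbitrary simplices is false.

\end{document}
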